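\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\sch}{\chi_{sc}}
\newcommand{\cL}{\mathcal L}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Var}{Var}

\title{\bf The sum choice number of complete bipartite graphs,\\ the whole range of part sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sum choice number $\sch(G)$ is the least total of list sizes that guarantees a proper list coloring of the graph $G$. F\"uredi and Kantor proved that $\sch(K_{a,q})=2q+\Theta(a\sqrt{q\log a})$ when $q\ge 4a^2\log a$.

We give an asymptotic formula for $\sch(K_{a,q})-2q$ as $a\to\infty$, valid uniformly for all $q\ge a$. The excess over $2q$ is $(1+o(1))\,a\sqrt{q\log_2a}$ for $q\ge a^2\log_2a$, and this range is asymptotically best possible. For smaller $q$ the average list size climbs a staircase, passing from $k$ to $k+1$ when $q$ has order $a^{k/(k-1)}\log a$, and it reaches $(1+o(1))\log_2 a$ at $q=a$. The formula contains one extremal constant for each $k$, which we evaluate for $k=2$ and in the limit $k\to\infty$.
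\end{abstract}

\section{Sum list colorings}

Suppose that each vertex $v$ of a graph $G$ carries a list $L(v)$ of colors. The assignment $L$ is \emph{sufficient} if $G$ has a proper coloring in which every vertex gets a color from its own list. A function $f:V(G)\to\mathbb N$ is \emph{sufficient} if all assignments with $|L(v)|=f(v)$ are. The smallest sufficient constant is the \emph{choice number} $\chi_\ell(G)$. The smallest value of $\sum_v f(v)$ for a sufficient $f$ is the \emph{sum choice number} $\sch(G)$, first studied by Isaak~\cite{I}.

Erd\H os, Rubin and Taylor~\cite{ERT} showed that $\chi_\ell(K_{n,n})\sim\log_2n$, and Gazit and Krivelevich~\cite{GK} treated parts of unequal sizes. By a theorem of Alon~\cite{A}, average degree $d$ forces $\chi_\ell(G)=\Omega(\log d)$. F\"uredi and Kantor~\cite{FK} discovered that the average list size $\sch(G)/|V(G)|$ obeys no such bound: it tends to $2$ for very unbalanced complete bipartite graphs. We describe how it moves from $2$ to $\log_2n$ as the parts become balanced.

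\section{Complete bipartite graphs with arbitrary part sizes}

We write $A$ and $Q$ for the parts of $K_{a,q}$, of sizes $a$ and $q$. Berliner, Bostelmann, Brualdi and Deaett~\cite{BBBD} proved
\begin{equation}\label{two}
 \sch(K_{2,q})=2q+1+\lfloor\sqrt{4q+1}\rfloor ,
\end{equation}
and Heinold~\cite{He} found $\sch(K_{3,q})=2q+1+\lfloor\sqrt{12q+4}\rfloor$. For general $a\ge2$, F\"uredi and Kantor~\cite{FK} obtained
\begin{equation}\label{fk}
 0.06\,a\sqrt{q\log a}\le \sch(K_{a,q})-2q\le a\bigl\lceil\sqrt{32q(1+\log a)}\bigr\rceil
 \qquad\text{for } q>4a^2\log a ,
\end{equation}
and remarked that both constants can be improved.

Our main result removes the restriction on $q$ and closes the gap between the two sides. For $k\ge2$, let $\ell_k(a,q)$ be the largest $\ell\ge0$ such that the function equal to $\ell$ on $A$ and to $k$ on $Q$ is insufficient. Put $h(p)=-\ln(1-p)$ and
\begin{equation}\label{defs}
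 \gamma_k=\sup_{a\ge2,\ q\ge1}\frac{\ell_k(a,q)}{(q\ln^{k-1}a)^{1/k}},
 \qquad
 \lambda_k(a,q)=\frac{\ln a}{h\bigl((q^{-1}\ln a)^{1/k}\bigr)} .
\end{equation}
For fixed $k$ and $a\to\infty$ we have, uniformly in $q\ge\sqrt a$,
\begin{equation}\label{fixed}
 \lambda_k(a,q)=(1+o(1))\,(q\ln^{k-1}a)^{1/k}.
\end{equation}

\begin{theorem}\label{main}
For every $\eps>0$ there is an $a_0$ such that for all $q\ge a\ge a_0$
\[
 \min_{k\ge2}\bigl\{kq+(1-\eps)\gamma_k\,a\lambda_k(a,q)\bigr\}
 \le\sch(K_{a,q})\le
 \min_{k\ge2}\bigl\{kq+(1+\eps)\gamma_k\,a\lambda_k(a,q)\bigr\}.
\]
The constants $\gamma_k$ are positive and finite, $\gamma_2=1/\sqrt{\ln2}$, and $\gamma_k=1+O(k^{-1}\ln k)$.
\end{theorem}

To see which term is the smallest, let $\tau_k=(\gamma_ka)^{k/(k-1)}\ln a$ for $k\ge2$, and let $\tau_1=\infty$. Thus $\tau_2=a^2\log_2a$.

\begin{cor}\label{cor}
{\rm (i)} For all $q\ge a\ge2$, with absolute implied constants,
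\[
 \sch(K_{a,q})-2q=\Theta\Bigl(\min\Bigl\{a\sqrt{q\ln a},\ \frac{q\ln q}{\ln(2q/a)}\Bigr\}\Bigr).
\]
{\rm (ii)} Fix $k\ge2$ and $0<\delta<1$. If $a\to\infty$ and $\tau_k\le q\le(1-\delta)\tau_{k-1}$, then
\[
 \sch(K_{a,q})=kq+(\gamma_k+o(1))\,a\,(q\ln^{k-1}a)^{1/k}.
\]
In particular, $\sch(K_{a,q})\sim kq$ if $k\ge3$ and $a^{k/(k-1)}\ln a\ll q\ll a^{(k-1)/(k-2)}\ln a$.

\smallskip\noindent
{\rm (iii)} If $a\to\infty$ and $a\le q\le a^{1+o(1)}$, then
\[
 \sch(K_{a,q})\sim\min_{0<p<1}\Bigl\{\frac{q\ln q}{-\ln p}+\frac{a\ln a}{-\ln(1-p)}\Bigr\}.
\]
In particular, $\sch(K_{n,n})\sim2n\log_2n$.
\end{cor}

In the range of (\ref{fk}), and slightly beyond it, we have explicit error terms.

\begin{theorem}\label{sharp}
If $a\ge2$ and $q\ge a^2\log_2a$, then
\[
 2q+\Bigl(1-\frac3{\log_2a}\Bigr)a\sqrt{q\log_2a}\le\sch(K_{a,q})
 \le2q+1+\Bigl\lfloor a\sqrt{(q+\tfrac25)\log_2a}\Bigr\rfloor .
\]
The upper bound holds for every $q\ge1$.
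\end{theorem}

For $a=2$ this upper bound is exactly (\ref{two}). The term $k=3$ of Theorem~\ref{main} shows that the asymptotic formula $\sch(K_{a,q})-2q\sim a\sqrt{q\log_2a}$ fails for $a\le q\le(1-\delta)a^2\log_2a$.

Apart from~\cite{FK}, the closest earlier work concerns list sizes that are constant on each part. Alon, Cambie and Kang~\cite{ACK} introduced that problem. Zhu~\cite{Z} showed that for fixed $k$ it is governed by a constant $\xi_m(k)$, which is $\gamma_k^{-k}$ in our notation, and he proved $\frac12\ln3\le\xi_m(2)\le\ln2$. We use constructions from both papers. For Theorem~\ref{main} we need in addition estimates that are uniform in $k$, and a proof that unequal list sizes inside a part gain asymptotically nothing.

We do not evaluate $\gamma_k$ for fixed $k\ge3$. Its value affects the leading term of $\sch(K_{a,q})$ only when $q=\Theta(a^{k/(k-1)}\ln a)$.

\section{Lists of one size on each side}

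The colors used on $A$ cannot be used on $Q$. So an assignment $L$ on $K_{a,q}$ is insufficient if and only if
\begin{equation}\label{block}
 \text{every set of colors contains a list of $Q$ or is disjoint from a list of $A$.}
\end{equation}
Insufficiency is preserved by shrinking lists and by adding vertices. Hence $\ell_k(a,q)$ is nondecreasing in $a$ and $q$. Non-integer arguments of $\ell_k$ are rounded down. Whenever we say that $a$ is large, the threshold does not depend on $q$.

The first lemma is due to Zhu~\cite[Section 3]{Z}, and it generalizes the construction of~\cite{FK}. We include the short proof.

\begin{lemma}\label{amp}
For positive integers $a,q,b$, both $\ell_k(a,b^kq)$ and $\ell_k(a^b,bq)$ are at least $b\,\ell_k(a,q)$.
\end{lemma}

\begin{proof}
Start with an assignment that satisfies (\ref{block}). For the first bound, split each color into $b$ copies. A list of $A$ receives all copies of its colors. A list of $Q$ is replaced by the $b^k$ lists that take one copy of each of its colors. To check (\ref{block}) for a set of copies, apply it to the set of their original colors.

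For the second bound, take $b$ copies of the assignment on disjoint sets of colors. Keep all $bq$ lists of $Q$, and form the $a^b$ unions of one list of $A$ from each copy. A set containing no list of $Q$ misses a list of $A$ in every copy, so it misses one of the unions.
\end{proof}

Next we bound the growth of $\lambda_k$ in its second argument.

\begin{lemma}\label{scale}
Let $a$ be large, $2\le k\le12\ln a$ and $\sqrt a\le N\le N'$. Then $p=(N^{-1}\ln a)^{1/k}$ satisfies $p<1$ and $h(p)\le5$, and
\[
 \lambda_k(a,N')\le(N'/N)^{\eta_k}\lambda_k(a,N),\qquad\text{where }\ \eta_k=\min\{2/3,\,100/k\}.
\]
\end{lemma}

\begin{proof}
Since $\ln a\le a^{3/8}$, we have $p\le e^{-y}$ with $y=(\ln a)/(8k)\ge1/96$. Therefore $1/(1-p)\le1+1/y\le97$, and $h(p)\le\ln97<5$. As $h(p)\ge p$,
\[
 \frac{\partial\ln\lambda_k(a,N)}{\partial\ln N}=\frac{p}{k(1-p)h(p)}\le\frac1k+\frac8{\ln a}\le\eta_k .
\]
Integrating gives the claim.
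\end{proof}

\section{Upper bound, a random set of colors succeeds}

As in~\cite{ERT,FK,ACK}, we reserve a random set of colors for $A$. In place of the deletion step of~\cite{FK} we use Harris's inequality~\cite{Ha}: in a product measure on subsets, the probability that several decreasing events all occur is at least the product of their probabilities.

\begin{lemma}\label{harris}
The function $f$ is sufficient for $K_{a,q}$ if, for some $0<p<1$,
\[
 \sum_{u\in A}(1-p)^{f(u)}<\prod_{v\in Q}\bigl(1-p^{f(v)}\bigr).
\]
\end{lemma}

\begin{proof}
Put each color into a set $T$ independently with probability $p$. The probability that $T$ contains no list of $Q$ is at least the right-hand side. The probability that $T$ misses some list of $A$ is at most the left-hand side. So some $T$ violates (\ref{block}).
\end{proof}

Let $q\ge a\ge2$. Take $f=\lceil\ln(3a)/h(p)\rceil$ on $A$ and $f=\lceil\ln(3q)/\ln(1/p)\rceil$ on $Q$. Then the sum in Lemma~\ref{harris} is at most $1/3$ and the product is at least $2/3$. Thus for every $0<p<1$
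\begin{equation}\label{union}
 \sch(K_{a,q})\le2q+\frac{q\ln(3q)}{\ln(1/p)}+\frac{a\ln(3a)}{h(p)} .
\end{equation}
For $p=\sqrt{a/(2q)}$ we have $a/h(p)\le2q/\sqrt{2q/a}\le2q/\ln(2q/a)$, and so
\begin{equation}\label{crude}
 \sch(K_{a,q})\le2q+\frac{4q\ln(3q)}{\ln(2q/a)}\le2q+4q\log_2(3a)\le6q\ln a ,
\end{equation}
where only the last inequality requires $a$ to be large.

\begin{theorem}\label{ub}
There is an absolute constant $C$ such that for large $a$, all $q\ge a$ and all $k\ge2$
\[
 \sch(K_{a,q})\le kq+k^{C/k}a\lambda_k(a,q).
\]
\end{theorem}

\begin{proof}
By (\ref{crude}) we may assume $k\le12\ln a$. Define $p$ by $p^k=(\ln a)/(kq)$. Then $p^k\le1/2$, so $(1-p^k)^q\ge e^{-2qp^k}=a^{-2/k}$. Let $\ell$ be the least integer greater than $(1+2/k)\lambda_k(a,kq)$. Then $a(1-p)^\ell<a^{-2/k}$. By Lemma~\ref{harris}, the sizes $\ell$ on $A$ and $k$ on $Q$ are sufficient.

Lemma~\ref{scale} gives $\lambda_k(a,kq)\le k^{100/k}\lambda_k(a,q)$ and $\lambda_k(a,q)\ge(\ln a)/5\ge k/60$. Hence
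\[
 \ell\le\Bigl(\bigl(1+\tfrac2k\bigr)k^{100/k}+\tfrac{60}k\Bigr)\lambda_k(a,q)\le k^{C/k}\lambda_k(a,q).\qedhere
\]
\end{proof}

Lemma~\ref{harris} also bounds $\gamma_k$. Let $a\ge2$, $q\ge1$, $\ell=\ell_k(a,q)$ and $z>0$. For every integer $b>z$, Lemmas~\ref{amp} and~\ref{harris} give
\[
 a(1-z/b)^{b\ell}\ge(1-z^k/b^k)^{b^kq}.
\]
Letting $b\to\infty$ we get $z\ell\le\ln a+qz^k$. The choice $z^k=(\ln a)/((k-1)q)$ yields
\begin{equation}\label{gup}
 \gamma_k\le k\,(k-1)^{1/k-1}=1+O(k^{-1}\ln k).
\end{equation}

\section{Lower bound, mixing list sizes gains little}

We first construct insufficient assignments with constant sizes on each part. The next lemma adapts Erd\H os's random construction~\cite{E} of hypergraphs that are not $2$-colorable. Its asymmetric form was used in~\cite{ACK}.

\begin{lemma}\label{random}
Let $k\ge2$ and $m\ge1$ be integers and let $0<r<1$. There is a positive integer $n\le(k+1)(2k+m+1)/r$ such that
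\[
 \ell_k\bigl(\lceil n(1-r)^{-m}\rceil,\ \lceil6nr^{-k}\rceil\bigr)\ge m .
\]
\end{lemma}

\begin{proof}
Put $s=k(2k+m+1)$ and $n=\lceil s/r\rceil+m$. Then $n\le(s+m+1)/r\le(1+1/k)s/r$, which is the stated bound. From a set of $n$ colors choose, uniformly and independently, $\lceil n(1-r)^{-m}\rceil$ lists of size $m$ for $A$ and $\lceil6nr^{-k}\rceil$ lists of size $k$ for $Q$.

Fix a set $T$ of $s$ colors. A given list of $A$ misses $T$ with probability at least $(1-s/(n-m))^m\ge(1-r)^m$. A given list of $Q$ lies in $T$ with probability at least
\[
 \Bigl(\frac{s-k}n\Bigr)^k\ge r^k\Bigl(1-\frac1{2k}\Bigr)^k\Bigl(1+\frac1k\Bigr)^{-k}\ge\frac{r^k}6 .
\]
So with probability at least $1-2e^{-n}$ the set $T$ both misses a list of $A$ and contains a list of $Q$. Since $2^{n+1}e^{-n}<1$, some choice of lists has this property for all $s$-element sets. Every set of colors contains an $s$-element set or is contained in one, so (\ref{block}) holds.
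\end{proof}

We will have to discard most vertices of both parts, so we estimate $\ell_k$ with some room to spare. Write $\tilde a=a/\ln^3a$.

\begin{lemma}\label{largek}
There is an absolute constant $C$ such that for large $a$, all $2\le k\le12\ln a$ and all $N\ge\tilde a$
\[
 \ell_k(\tilde a,N)\ge k^{-C/k}\lambda_k(a,N).
\]
\end{lemma}

\begin{proof}
Let $M=N/k^{11}$, so that $M\ge\sqrt a$. Define
\[
 p=\Bigl(\frac{\ln a}{M}\Bigr)^{1/k},\qquad b=\Bigl\lceil\frac1{4kp}\Bigr\rceil,\qquad r=bp,\qquad
 m=\Bigl\lfloor\frac{\ln a-8\ln\ln a}{h(r)}\Bigr\rfloor .
\]
Always $r\ge1/(4k)$. If $b=1$, then $r=p$. If $b\ge2$, then $r<1/(2k)$ and $h(r)\le r/(1-r)\le(1+1/k)r$. By Lemma~\ref{scale}, in both cases
\[
 h(r)\le5\qquad\text{and}\qquad h(r)\le(1+1/k)\,b\,h(p).
\]
It follows that $1\le(\ln a-9\ln\ln a)/h(r)\le m\le4k\ln a$.

The number $n$ of Lemma~\ref{random} satisfies $n\le30k^3\ln a=O(\ln^4a)$. Therefore
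\[
 \lceil n(1-r)^{-m}\rceil\le\frac{2na}{\ln^8a}\le\tilde a,\qquad
 b^k\lceil6nr^{-k}\rceil\le7np^{-k}\le210k^3M\le N .
\]
Now Lemmas~\ref{random}, \ref{amp} and~\ref{scale} give
\[
 \ell_k(\tilde a,N)\ge bm\ge\frac{1-9\ln\ln a/\ln a}{1+1/k}\,\lambda_k(a,M)
 \ge\frac{1-9\ln\ln a/\ln a}{(1+1/k)\,k^{1100/k}}\,\lambda_k(a,N).
\]
Finally, $\ln\ln a/\ln a$ is small, and it is $O(k^{-1}\ln k)$ because $2\le k\le12\ln a$.
\end{proof}

Fix $k$, take $N=a$ and let $a\to\infty$. By (\ref{fixed}) we get $\gamma_k\ge k^{-C/k}$. Together with (\ref{gup}) this proves
\begin{equation}\label{glim}
 0<\gamma_k<\infty\qquad\text{and}\qquad\gamma_k=1+O(k^{-1}\ln k).
\end{equation}

\begin{lemma}\label{allk}
Let $0<\eps<1$ and let $a$ be large in terms of $\eps$. For all $2\le k\le12\ln a$ and all $N\ge\tilde a$
\[
 \ell_k(\tilde a,N)\ge(1-\eps)\gamma_k\lambda_k(a,N).
\]
\end{lemma}

\begin{proof}
For $k$ above a constant depending on $\eps$, use Lemma~\ref{largek} and (\ref{glim}). For each of the finitely many other $k$ we argue as in~\cite{Z}. Fix $a_1,q_1$ for which the ratio in the definition of $\gamma_k$ is at least $(1-\eps/2)\gamma_k$. Put $t=\lfloor\ln\tilde a/\ln a_1\rfloor$ and $b=\lfloor(N/(tq_1))^{1/k}\rfloor$. Both tend to infinity with $a$, uniformly in $N$. By Lemma~\ref{amp},
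\[
 \ell_k(\tilde a,N)\ge\ell_k(a_1^t,b^ktq_1)\ge bt\,\ell_k(a_1,q_1)
 \ge(1-\eps/2-o(1))\,\gamma_k(N\ln^{k-1}a)^{1/k},
\]
and (\ref{fixed}) completes the proof.
\end{proof}

We can now handle arbitrary list sizes. From here on we abbreviate
\[
 W_k=\gamma_k\,a\,\lambda_k(a,q).
\]
By (\ref{fixed}), for fixed $k$ and $a\to\infty$,
\begin{equation}\label{drop}
 W_{k+1}=o(W_k)\qquad\text{uniformly in }q\ge a .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
The value of $\gamma_2$ is computed in Section~\ref{sec2}, and the other claims about $\gamma_k$ are (\ref{glim}). Let $0<\eps<1/4$, and let $a$ be large in terms of $\eps$.

For the upper bound we need $\sch(K_{a,q})\le kq+(1+\eps)W_k$ for all $k\ge2$. For $k$ above a constant depending on $\eps$, this follows from Theorem~\ref{ub} and (\ref{glim}). For the other $k$ it follows from $\sch(K_{a,q})\le kq+a(\ell_k(a,q)+1)$, the definition of $\gamma_k$, and (\ref{fixed}).

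We prove the lower bound with $4\eps$ in place of $\eps$. Let $f$ be a sufficient function whose sum is $\sch(K_{a,q})$. Put
\[
 Z=\sum_{u\in A}f(u),\qquad N_j=|\{v\in Q:f(v)\le j\}| .
\]
By (\ref{crude}) we have $a\le Z\le6q\ln a$. Let $k$ be the least positive integer such that
\begin{equation}\label{choice}
 N_k>\eps Z/k\qquad\text{or}\qquad N_k\ge q/2 ,
\end{equation}
and put $x=N_k/q$.

We have $N_1<f(u)$ for every $u\in A$, since otherwise the one-element lists could exhaust $L(u)$. So $N_1<Z/a<\min\{\eps Z,q/2\}$, which shows $k\ge2$. By (\ref{crude}), fewer than half of the vertices of $Q$ have $f(v)>12\ln a$, which shows $k\le12\ln a$. Hence (\ref{choice}) gives $N_k\ge\tilde a$.

By the minimality of $k$, we have $N_1+\dots+N_{k-1}\le(k-1)N_{k-1}\le\eps Z$. Since $\sum_{v\in Q}f(v)\ge\sum_{j=0}^k(q-N_j)$ and $N_0=0$, we get
\begin{equation}\label{sum}
 \sch(K_{a,q})\ge kq+(1-x)q+(1-\eps)Z .
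\end{equation}

At least $\eps a/(1+\eps)\ge\tilde a$ vertices of $A$ have $f(u)\le(1+\eps)Z/a$. The function $f$ remains sufficient on the subgraph spanned by these vertices and the $N_k$ vertices of $Q$ with $f(v)\le k$. Therefore $(1+\eps)Z/a>\ell_k(\tilde a,N_k)$, and Lemmas~\ref{allk} and~\ref{scale} give
\begin{equation}\label{Z}
 Z\ge(1-2\eps)\,x^{\eta_k}W_k .
\end{equation}

Put $x_j=(\eps/(2j))^3$. Choose $K=K(\eps)$ so that $x_j^{100/j}\ge1-\eps$ for all $j>K$. There are three cases.

\emph{Case 1: $x<x_k$.} The first alternative of (\ref{choice}) must hold, so $Z<kxq/\eps$. By (\ref{Z}) and $\eta_k\le2/3$,
\[
 (1-2\eps)W_k\le x^{-2/3}Z<kx^{1/3}q/\eps<q/2<(1-x)q .
\]
Now (\ref{sum}) gives $\sch(K_{a,q})\ge kq+(1-2\eps)W_k$.

\emph{Case 2: $x\ge x_k$ and $k>K$.} Here $x^{\eta_k}\ge1-\eps$. So (\ref{sum}) and (\ref{Z}) give $\sch(K_{a,q})\ge kq+(1-4\eps)W_k$.

\emph{Case 3: $x\ge x_k$ and $k\le K$.} By (\ref{Z}) we have $Z\ge(1-2\eps)xW_k\ge x_KW_k/2$. So (\ref{drop}) implies $W_{k+1}\le\eps Z$. By (\ref{sum}),
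\begin{align*}
 \sch(K_{a,q})&\ge kq+(1-x)q+(1-2\eps)Z+W_{k+1}\\
 &\ge x\bigl(kq+(1-4\eps)W_k\bigr)+(1-x)\bigl((k+1)q+W_{k+1}\bigr).
\end{align*}

In every case $\sch(K_{a,q})\ge\min_{j\ge2}\{jq+(1-4\eps)W_j\}$.
\end{proof}

\section{For $k=2$, the constant can be computed}\label{sec2}

If all lists of $Q$ have size two, they are the edges of a graph on the colors. Condition (\ref{block}) then says that every independent set of this graph misses a list of $A$. We prove a weighted inequality for such families, which allows the lists of $A$ to have different sizes. For weights $x=(x_v)$ write $x(L)=\sum_{v\in L}x_v$.

\begin{theorem}\label{weighted}
Let $G$ be a graph on a finite set $S$. Let $\cL$ be a finite family of subsets of $S$, with repetitions allowed, such that every independent set of $G$ is disjoint from some member of $\cL$. Then for all $x\in[0,\infty)^S$
\[
 \Phi(x):=2^{\sum_{uv\in E(G)}x_ux_v}\sum_{L\in\cL}4^{-x(L)}\ \ge\ 1 .
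\]
\end{theorem}

The proof optimizes the weights, in the spirit of Motzkin and Straus~\cite{MS}, and then deletes a closed neighborhood, a step that also appears in the recursion of~\cite[Section 4]{Z}.

\begin{proof}
We use induction on $|S|$. The empty set is independent, so $\cL$ is nonempty, and this settles $S=\emptyset$. If $x_v=0$ for some $v$, delete $v$ from $G$ and from all members of $\cL$. This does not change $\Phi$, so $\Phi(x)\ge1$.

Given $x$, let $L$ be a random member of $\cL$, chosen with probability proportional to $4^{-x(L)}$. Let $\Gamma(v)$ be the neighborhood of $v$, and put $p_v=\Prob(v\in L)$ and $d_v=x(\Gamma(v))$. Let $m_v$ be the sum of $x_ux_w$ over the edges $uw$ that meet $\Gamma(v)$.

Delete $v$ and $\Gamma(v)$ from $G$. Keep only the members of $\cL$ that avoid $v$, and remove $\Gamma(v)$ from them. The hypothesis still holds, because $v$ can be added to any independent set of the smaller graph. The induction hypothesis gives
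\begin{equation}\label{step}
 1\le\Phi(x)\,2^{-m_v}R_v,\qquad\text{where }\ R_v=\E\bigl[\mathbf 1_{v\notin L}\,4^{x(L\cap\Gamma(v))}\bigr].
\end{equation}
Since $m_v\ge x_vd_v$ and $R_v\le4^{d_v}$, we get $\Phi(x)\ge1$ whenever $x_v\ge2$ or $d_v=0$ for some $v$.

Suppose that $\Phi<1$ somewhere. By the above, the minimum of $\Phi$ on $[0,2]^S$ is less than $1$, and it is attained at an interior point $x$ where all $d_v>0$. The partial derivatives of $\log_2\Phi$ vanish there, that is,
\begin{equation}\label{crit}
 d_v=2p_v\qquad\text{for all }v\in S .
\end{equation}
For an edge $uv$, consider the direction in which $x_u$ increases and $x_v$ decreases at unit speed. The second derivative of $\log_2\Phi$ in this direction is
\[
 -2+4\ln2\cdot\Var(\mathbf 1_{u\in L}-\mathbf 1_{v\in L}),
\]
and it is nonnegative. So $L$ contains exactly one of $u,v$ with probability at least $1/(2\ln2)>2/3$. A set separates at most two of the three pairs in a triangle. Hence $G$ is triangle-free.

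Choose $v$ with $d=d_v$ as small as possible. By (\ref{crit}), $0<d\le2$. As $\Gamma(v)$ is independent, $m_v=\sum_{u\in\Gamma(v)}x_ud_u=dy$ for some $y\ge d$. The random variable $X=x(L\cap\Gamma(v))$ lies in $[0,d]$, and $\E X=dy/2$ by (\ref{crit}). Also $\Prob(v\notin L)=1-d/2$. Therefore $\E[\mathbf 1_{v\notin L}X]\le\frac d2\min\{y,2-d\}$. By convexity $4^X\le1+(4^d-1)X/d$, and so
\[
 R_v\le B(\min\{y,2-d\}),\qquad\text{where }\ B(z)=1-\frac d2+\frac{4^d-1}2\,z .
\]
We claim that $R_v\le2^{dy}$. By (\ref{step}) this gives $\Phi(x)\ge1$, a contradiction.

If $d\ge1$, then $R_v\le B(2-d)=4^d(1-d/2)\le2^{2d-1}\le2^{d^2}\le2^{dy}$.

If $d<1$, it is enough to show that
\[
 B(z)\le2^d\bigl(1+(z-1)d\ln2\bigr)\le2^{dz}\qquad\text{for }0\le z\le2-d .
\]
The second inequality is an instance of $1+s\le e^s$. The first is linear in $z$, so we check the endpoints. At $z=0$,
\[
 2^d(1-d\ln2)\ge1-d^2\ln^22\ge1-d/2 .
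\]
At $z=2-d$, divide both sides by $2^d$ and use $2^d\le1+d$:
\[
 2^d(1-d/2)\le(1+d)(1-d/2)=1+d(1-d)/2\le1+d(1-d)\ln2 .\qedhere
\]
\end{proof}

Take all weights equal to $w\ge0$. We find that every insufficient $f$ with $f=2$ on $Q$ satisfies
\begin{equation}\label{kraft}
 2^{qw^2}\sum_{u\in A}4^{-wf(u)}\ge1 .
\end{equation}
With $f=\ell$ on $A$ and $w=\ell/q$, this reads $\ell^2\le q\log_2a$. On the other hand, the lists $\{1\},\{2\}$ on $A$ and $\{1,2\}$ on $Q$ show that $\ell_2(2,1)\ge1$. Hence $\gamma_2=1/\sqrt{\ln2}$.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Write $t=\log_2a$. For the upper bound, let $f=2$ on $Q$, and distribute the total $1+\lfloor a\sqrt{(q+2/5)t}\rfloor$ over $A$ as evenly as possible. The mean $\mu$ of $f$ on $A$ exceeds $\sqrt{(q+2/5)t}$.

Suppose that $f$ is insufficient. Put $w=\sqrt{t/q}$ and $\theta=w\ln4$. Hoeffding's lemma~\cite{Ho} states that $\E e^{-\theta Y}\le e^{-\theta\E Y+\theta^2/8}$ if $Y$ takes its values in an interval of length $1$. So (\ref{kraft}) gives $1\le a^2e^{-\theta\mu+\theta^2/8}$. This means
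\[
 \mu\le\sqrt t\Bigl(\sqrt q+\frac{\ln2}{4\sqrt q}\Bigr)<\sqrt{(q+2/5)t},
\]
a contradiction.

For the lower bound we may assume $t>3$, since $\sch(K_{a,q})>2q$ by (\ref{two}). Let $f$ be sufficient, with values $f_1\le\dots\le f_a$ on $A$. Suppose that $f$ takes the values $1$ and $2$ on $q_1$ and $q_2$ vertices of $Q$, respectively.

Fix $i$ and put $j=\lfloor\log_2i\rfloor$. Let $m=j\lfloor\sqrt{q_2/j}\rfloor$, with $m=0$ if $j=0$. Apply both parts of Lemma~\ref{amp} to $\ell_2(2,1)\ge1$. This gives an insufficient assignment with $2^j$ lists of size $m$ on $A$ and at most $q_2$ lists of size two on $Q$. (For $m=0$ take empty lists.) Add $q_1$ new colors to each of the $2^j$ lists, and use the new colors as the one-element lists of $Q$. The result is still insufficient. Since $f$ is sufficient and $2^j\le i$, we conclude that
\[
 f_i>q_1+m\ge q_1+\sqrt{jq_2}-j\ge q_1+j\sqrt{q_2/t}-t .
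\]
With $\sigma=t-\lfloor t\rfloor$ we have
\[
 \sum_{i=1}^a\lfloor\log_2i\rfloor=\sum_{j=1}^{\lfloor t\rfloor}(a-2^j+1)\ge a(t-\sigma-2^{1-\sigma})\ge a(t-2).
\]
The sum of $f$ over $Q$ is at least $3q-2q_1-q_2$, and $aq_1\ge2q_1$. Thus
\[
 \sum_{v\in A\cup Q}f(v)\ge3q-q_2+a(t-2)\sqrt{q_2/t}-at .
\]
The right-hand side is concave in $q_2\in[0,q]$, so it is smallest at an endpoint. As $q\ge a\sqrt{qt}$, that endpoint is $q_2=q$. Finally $at\le a^2\le a\sqrt{q/t}$, so the sum is at least $2q+a(t-3)\sqrt{q/t}$.
\end{proof}

\section{The staircase and the remaining constants}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) The upper bounds are Theorem~\ref{sharp} and (\ref{crude}). For bounded $a$ the lower bound follows from (\ref{two}). For large $a$, Theorem~\ref{main} gives
\[
 \sch(K_{a,q})-2q=\Omega\bigl((k-2)q+a\lambda_k(a,q)\bigr)\qquad\text{for some }k\ge2 .
\]
If $k=2$, this is $\Omega(a\sqrt{q\ln a})$. Suppose $k\ge3$ and put $p=(q^{-1}\ln a)^{1/k}$. If $p\ge a/(2q)$, then
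\[
 3(k-2)\ge k=\frac{\ln(q/\ln a)}{\ln(1/p)}\ge\frac{\ln q}{2\ln(2q/a)} .
\]
Otherwise $h(p)\le2p<a/q$, so $a\lambda_k(a,q)\ge q\ln a$. This is enough, because $\ln q/\ln(2q/a)\le\log_2a$.

(ii) By Theorem~\ref{main}, $\sch(K_{a,q})=\min_j\{jq+(1+o(1))W_j\}$. For fixed $j$, (\ref{fixed}) gives $W_j\sim q(\tau_j/q)^{1-1/j}$. So $W_k\le(1+o(1))q$, and every term with $j>k$ is at least $(k+1)q\ge kq+(1-o(1))W_k$. If $k\ge3$, then $W_{k-1}\ge(1-o(1))(1-\delta)^{-1/2}q$. Together with (\ref{drop}), this shows that every term with $2\le j<k$ exceeds $kq$ by $\Omega(W_{k-1})$, while $W_k=o(W_{k-1})$. Hence the minimum is $kq+(1+o(1))W_k$.

(iii) By Theorem~\ref{main}, $\sch(K_{a,q})\ge kq+(1-o(1))W_k$ for some $k=k(a,q)$. For fixed $j$ we have $W_j=\Omega(aq^{1/j})\gg q\ln a$, so (\ref{crude}) forces $k\to\infty$. Therefore $\gamma_k\to1$ and $q=o(\sch(K_{a,q}))$. For $p=(q^{-1}\ln a)^{1/k}$ we have $k\sim\ln q/\ln(1/p)$ and $W_k\sim a\ln a/h(p)$. This proves the lower bound, and (\ref{union}) proves the upper bound.

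It remains to find the minimum for $a=q=n$. The derivative of $\ln p\cdot\ln(1-p)$ is $h(1-p)/(1-p)-h(p)/p$, and $h(p)/p$ is increasing. So this product is largest at $p=1/2$. By the inequality of arithmetic and geometric means, the minimum is $2n\log_2n$.
\end{proof}

Theorem~\ref{main} also gives the shape of each step of the staircase. Fix $k\ge2$ and $z>0$, and let $q\sim z\,a^{k/(k-1)}\ln a$. Then $W_k/q\to\gamma_kz^{1/k-1}$, so by (\ref{drop})
\[
 \frac{\sch(K_{a,q})}{a+q}\longrightarrow k+\min\bigl\{1,\ \gamma_kz^{1/k-1}\bigr\}.
\]
Thus finding this limit for all $z$ is equivalent to finding $\gamma_k$. That is Zhu's question~\cite{Z} on the value of $\xi_m(k)$, and we leave it open for $k\ge3$.

For $k=3$, the lines of the Fano plane form an insufficient assignment on $K_{7,7}$, see~\cite{ERT}. Together with (\ref{gup}) this gives
\[
 1.006<3(7\ln^27)^{-1/3}\le\gamma_3\le3\cdot4^{-1/3}<1.89 .
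\]

\begin{prob}
Is the Fano plane optimal, that is, does $\gamma_3=3(7\ln^27)^{-1/3}$ hold?
\end{prob}

\end{document}
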